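\documentclass{amsart}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[The curving of the basic bundle gerbe]{The curving of the basic bundle gerbe \\ without diagonalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murray and Stevenson gave a contour integral formula for a curving on the basic bundle gerbe over $U(n)$ and over the Banach Lie groups $U_p(H)$, $1\leq p\leq 2$, and proved that its three-curvature is $2\pi i$ times the basic three-form. We give a short proof of their theorem. The curvature of the connection is read off from one idempotent $3\times 3$ matrix of operators, and the three-curvature is one residue at the origin. The argument is the same in finite and infinite dimensions, and after subtracting a counterterm it also covers $2<p\leq 3$.
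\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gerbes \cite{Bry} and bundle gerbes \cite{Mur} give geometric form to integral cohomology classes of degree three, much as line bundles do in degree two. A connection and curving on a bundle gerbe determine a closed three-form, the three-curvature, from which the image of the class in real cohomology can be recovered. On the unitary group the generator of $H^3(U(n),\ZZ)$, $n\geq 2$, is represented by the \emph{basic three-form}
$$
\nu=-\frac{1}{24\pi^2}\tr(g^{-1}dg)^3,
$$
and one would like an explicit bundle gerbe whose three-curvature is $2\pi i\nu$.

We recall the earlier work that is closest to ours. Finite dimensional constructions were found by Gaw\c{e}dzki and Reis \cite{GR} for $SU(n)$ and by Meinrenken \cite{Mei} for all compact, simple, simply connected groups. For $SU(n)$ the line bundles involved are determinants of sums of eigenspaces \cite{Mei,Mic}. Murray and Stevenson \cite{MS} freed this description from the choice of an open cover and extended it to $U(n)$ and to the groups $U_p(H)$ of unitaries $g$ with $g-1$ in a Schatten ideal. Their main result \cite[Theorems 5.1 and 5.2]{MS}, which is Theorem~\ref{thm:main} below, states that a certain contour integral is a curving with three-curvature $2\pi i\nu$. This curving has since been used in \cite{MRSV,BMS}.

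The proof in \cite{MS} rests on two long calculations, one for the curvature of the connection and one for the three-curvature. In both, the forms are pulled back by the Weyl map $G/T\times T\to G$ and expanded in eigenvalues and eigenprojections. The infinite dimensional case is then deduced by an approximation argument of Quillen \cite{Qui}.

Gaw\c{e}dzki \cite{Gaw} later gave a version of the construction on $U(n)$ in which the curving is defined by a homotopy, as in the proof of the Poincar\'e lemma, so that it has the required derivative from the outset. To reach Theorem~\ref{thm:main} by that route one has also to compute how this form changes with the branch of the logarithm, identify it with the contour integral, and treat infinite dimensions. Melrose and Rochon \cite{MR} obtain the basic gerbe from a different model, whose curving is an eta form.

Our proof works directly with the contour integral. With $R=(\xi-g)^{-1}$, both calculations concern the operator valued two-form
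$$
\sigma=R\,dg\,R\,dg\,R .
$$
First, $\sigma$ arises from the corner entry of the resolvent of a triangular $3\times3$ matrix. The Riesz projection of this matrix is idempotent, and the corner entry of that equation gives the curvature. Second, $d\tr(\sigma)$ is a derivative with respect to $\xi$. Integration by parts therefore turns the logarithm in the curving into $1/\xi$, and we can move the contour \emph{away} from the spectrum. The only pole it meets is $\xi=0$, where $R=-g^{-1}$, and the residue there is a multiple of $\nu$. Neither calculation refers to an individual eigenvalue, so there is no need for the Weyl map, for regular elements or for finite dimensional approximation.

The devices we use are known in other settings. Block triangular matrices are a standard way of differentiating matrix functions \cite{Mat}, and the identity they give here is a two-variable form of the second order term of $P^2=P$ in the perturbation series of a spectral projection \cite[Chapter II]{Kato}. The formula for $d\tr(\sigma)$ is the usual variation formula for the odd Chern character (see \cite{Get}), applied to the family $\xi-g$. Resolvent expressions for Chern forms also occur in \cite{Qui} and in the theory of the Hall conductance \cite{NTW}. Our contribution is the observation that these two identities, both proved below, replace the calculations of \cite{MS}.

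In outline, Section~\ref{sec:background} collects the standard facts that we assume. Sections~\ref{sec:basic} and~\ref{sec:connection} construct the bundle gerbe and its connection, with proofs, so that no result of \cite{MS} is needed. The theorem is in Section~\ref{sec:curving}, and Section~\ref{sec:three} extends it to $p\leq 3$. The two calculations just described occupy Appendices~\ref{app:A} and~\ref{app:B}, which take the place of the corresponding appendices of \cite{MS}.

\section{Background material}
\label{sec:background}

\subsection{Bundle gerbes}
\label{sec:gerbes}

For a surjective submersion $\pi\colon Y\to M$ write $Y^{[r]}$ for the manifold of $r$-tuples of points in a common fibre. A \emph{bundle gerbe} $(L,Y)$ is a hermitian line bundle $L\to Y^{[2]}$ with a smooth, unitary and associative product
$$
L_{(y_1,y_2)}\otimes L_{(y_2,y_3)}\to L_{(y_1,y_3)}.
$$
A \emph{bundle gerbe connection} is a unitary connection on $L$ for which the product is parallel. If $F$ is its curvature, a \emph{curving} is a two-form $f$ on $Y$ with
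$$
\delta(f):=\pi_1^*f-\pi_2^*f=F,
$$
where $\pi_1(y_1,y_2)=y_2$ and $\pi_2(y_1,y_2)=y_1$. The \emph{three-curvature} is the form $\omega$ on $M$ with $df=\pi^*\omega$. As in \cite{MS}, the class of $\omega/2\pi i$ is called the \emph{real Dixmier-Douady class}.

This class is the image in real cohomology of the integral Dixmier-Douady class \cite{Mur}. Indeed, take local sections $s_a$ of $Y$ over a sufficiently fine cover, and unit sections $e_{ab}$ of $(s_a,s_b)^*L$ with connection forms $\alpha_{ab}$. The Dixmier-Douady cocycle $u$ is defined by $e_{ab}e_{bc}=u_{abc}e_{ac}$, and the equations
$$
\omega=d(s_a^*f),\qquad s_b^*f-s_a^*f=d\alpha_{ab},\qquad
\alpha_{bc}-\alpha_{ac}+\alpha_{ab}=d\log u_{abc}
$$
are those defining the map from de Rham to \v{C}ech cohomology. They apply equally to the Banach manifolds considered below.

\subsection{Holomorphic functional calculus}
\label{sec:hfc}

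A \emph{contour} is a finite sum of closed, piecewise smooth curves in $\CC$. We use Cauchy's theorem in the following form: the integral of a holomorphic function on an open set $W$ over a contour in $W$ depends only on the winding numbers of the contour about the points outside $W$.

Let $T$ be a bounded operator on a Hilbert space. A contour $C$ \emph{surrounds} $K\subset\spec(T)$ if it avoids $\spec(T)$, winds once about each point of $K$, and has winding number zero about the rest of $\spec(T)$. If $V\subset\CC$ is open and $V\cap\spec(T)$ is compact, then some contour in $V$ surrounds $V\cap\spec(T)$. When $C$ surrounds $K$ the \emph{Riesz projection}
$$
\frac{1}{2\pi i}\oint_C(\xi-T)^{-1}d\xi
$$
is idempotent \cite[Section VII.3]{DS}. This holds for every bounded $T$. If $T$ is unitary, it is the orthogonal spectral projection belonging to $K$.

\subsection{Forms on unitary groups}
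\label{sec:forms}

Let $H$ be a separable complex Hilbert space and $\cL_p$ the $p$-th Schatten ideal \cite{Sim}. Throughout, $G=U_p(H)$ is the Banach Lie group of unitary operators $g$ with $g-1\in\cL_p$, and until Section~\ref{sec:three} we assume $1\leq p\leq2$. We allow $H$ to be finite dimensional, in which case $G=U(H)$.

Tangent vectors to $G$ are operators in $\cL_p\subset\cL_2$, so $dg$ is a one-form with Hilbert-Schmidt values. The resolvent $R=(\xi-g)^{-1}$ is smooth on the open set of pairs $(\xi,g)$ with $\xi\notin\spec(g)$, is holomorphic in $\xi$, and satisfies
\begin{equation}
\label{eq:rules}
dR=R\,dg\,R,\qquad \partial_\xi R=-R^2 .
\end{equation}
Here and below $\xi$ is a parameter: $d$ does not act on it, and $d\xi$ only marks the variable of integration.

The products $B(H)\times\cL_q\times B(H)\to\cL_q$ and $\cL_2\times\cL_2\to\cL_1$ are continuous, as is the trace on $\cL_1$. Hence a product of copies of $R$ and $dg$, with at least two of the latter, is a smooth form with values in $\cL_1$. Its trace commutes with differentiation and with contour integration. For forms $a,b$ of degrees $k,l$ we have
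\begin{equation}
\label{eq:cyclic}
\tr(ab)=(-1)^{kl}\tr(ba)
\end{equation}
if both have Hilbert-Schmidt values, or if one has trace class values and the other bounded values. We put
\begin{equation}
\label{eq:beta}
\sigma=R\,dg\,R\,dg\,R,\qquad
\beta=\tr(R\,dg\,R^2dg)=-\tr(\sigma),
\end{equation}
where the last equality follows from \eqref{eq:cyclic} with $a=R\,dg\,R$ and $b=R\,dg$.

\section{The basic bundle gerbe}
\label{sec:basic}

We recall the bundle gerbe of \cite{MS}. Order $U_0(1)=U(1)-\{1\}$ by the argument, taken in $(0,2\pi)$, and let
$$
Y=\{(z,g)\in U_0(1)\times G\mid z\notin\spec(g)\},\qquad \pi(z,g)=g.
$$
Since $g-1$ is compact, the spectrum of $g$ outside any neighbourhood of $1$ consists of finitely many eigenvalues of finite multiplicity. In particular $\pi$ is onto, and it is a submersion because $Y$ is open in $U_0(1)\times G$. We write points of $Y^{[r]}$ as $(z_1,\dots,z_r,g)$.

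Let $\ell_z$ be the closed ray from $0$ through $z$. For $(z_1,z_2,g)\in Y^{[2]}$ with $z_1\geq z_2$, let $V$ be the open sector between $\ell_{z_2}$ and $\ell_{z_1}$ which does not contain $1$; it is empty if $z_1=z_2$. Let $E_{(z_1,z_2,g)}$ be the sum of the eigenspaces of $g$ for the eigenvalues in $V$. This space is finite dimensional, and the orthogonal projection onto it is
\begin{equation}
\label{eq:P}
P=\frac{1}{2\pi i}\oint_{C'}R\,d\xi,
\end{equation}
where $C'$ is a contour in $V$ surrounding $V\cap\spec(g)$. By upper semicontinuity of the spectrum the same $C'$ serves at all nearby points. So $P$ is smooth, is locally a function of $g$ alone, and vanishes near $z_1=z_2$. With the convention $\det(0)=\CC$, it follows that
$$
L_{(z_1,z_2,g)}=
\begin{cases}
\det(E_{(z_1,z_2,g)}) & \text{if } z_1\geq z_2,\\
\det(E_{(z_2,z_1,g)})^* & \text{if } z_1\leq z_2
\end{cases}
$$
defines a smooth hermitian line bundle on $Y^{[2]}$.

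Abbreviate $L_{(z_i,z_j,g)}$ to $L_{ij}$, and similarly for $E$. If $z_1\geq z_2\geq z_3$ then $E_{13}$ is the orthogonal sum of $E_{12}$ and $E_{23}$, and the wedge product is a unitary isomorphism
\begin{equation}
\label{eq:wedge}
L_{12}\otimes L_{23}\to L_{13}.
\end{equation}
Equivalently, it trivialises $L_{12}\otimes L_{23}\otimes L_{31}$. A permutation of the indices replaces this line by itself or by its dual, so we obtain a trivialisation, and hence a product, for every order of the $z_i$.

\begin{proposition}
\label{prop:gerbe}
With this product $(L,Y)$ is a bundle gerbe on $G$.
\end{proposition}

\begin{proof}
Near a given point of $Y^{[r]}$ fix $w\in U_0(1)-\spec(g)$ smaller than all the $z_i$, and put $D_i=L_{(z_i,w,g)}$. For $z_i\geq z_j$ the wedge product $L_{ij}\otimes D_j\to D_i$ gives a smooth unitary isomorphism
\begin{equation}
\label{eq:hom}
L_{ij}\cong D_i\otimes D_j^*=\Hom(D_j,D_i),
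\end{equation}
and by duality we have \eqref{eq:hom} for all $i$ and $j$. When $z_1\geq z_2\geq z_3$, associativity of the wedge product shows that our trivialisation of $L_{12}\otimes L_{23}\otimes L_{31}$ pairs each $D_i$ with $D_i^*$. This description is unaffected by permutations. So for every order of the $z_i$ the product is composition of homomorphisms, which is smooth, unitary and associative.
\end{proof}

We call $(L,Y)$ the \emph{basic bundle gerbe}.

\section{The connection and its curvature}
\label{sec:connection}

The bundle $E$ lies in the trivial bundle with fibre $H$ and so has the connection $\nabla=P\circ d$. Let $\det(\nabla)$ be the connection induced on $L$ by taking determinants and duals.

\begin{proposition}
\label{prop:connection}
$\det(\nabla)$ is a bundle gerbe connection. Where $z_1\geq z_2$ its curvature is $F_{\det(\nabla)}=\tr(P\,dP\,dP)$.
\end{proposition}

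\begin{proof}
If $e_1,\dots,e_k$ is a local orthonormal frame of $E$, the connection form of $e_1\wedge\dots\wedge e_k$ is $\sum_a\langle e_a,de_a\rangle$, with the inner product linear in its second argument. This form is additive when frames of $E_{12}$ and $E_{23}$ are joined to make a frame of $E_{13}$. Hence \eqref{eq:wedge} is parallel. Therefore so is \eqref{eq:hom}, and so is the product, being composition.

Differentiating $P^2=P$ gives $P\,dP\,P=0$. A section $s=Ps$ of $E$ satisfies $ds=dP\,s+P\,ds$, and thus
$$
\nabla^2s=P\,d(P\,ds)=P\,dP\,ds=P\,dP\,dP\,s .
$$
The curvature of the determinant is the trace of this endomorphism of $E$.
\end{proof}

The curvature can also be expressed through the form $\beta$ of \eqref{eq:beta}.

\begin{proposition}
\label{prop:curvature}
Where $z_1\geq z_2$, and with $C'$ as in \eqref{eq:P},
$$
F_{\det(\nabla)}=\frac{1}{4\pi i}\oint_{C'}\beta\,d\xi .
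$$
\end{proposition}

This is the formula of \cite[Proposition 4.1]{MS}. We prove it in Appendix~\ref{app:A}.

\section{The curving}
\label{sec:curving}

For $z\in U_0(1)$ let $\log_z$ be the branch of the logarithm on $\CC-\ell_z$ which vanishes at $1$. For $(z,g)\in Y$ let $C$ be a contour in $\CC-\ell_z$ surrounding the whole of $\spec(g)$.

\begin{theorem}[Murray and Stevenson]
\label{thm:main}
Let $G$ be $U(H)$ with $H$ finite dimensional, or $U_p(H)$ with $1\leq p\leq2$. The formula
\begin{equation}
\label{eq:f}
f(z,g)=\frac{1}{8\pi^2}\oint_C\log_z\xi\,
\tr\left((\xi-g)^{-1}dg\,(\xi-g)^{-2}dg\right)d\xi
\end{equation}
defines a smooth two-form on $Y$, and:

\noindent(a) $f$ is a curving for $\det(\nabla)$, that is, $\delta(f)=F_{\det(\nabla)}$;

\noindent(b) its three-curvature is
$$
-\frac{i}{12\pi}\tr(g^{-1}dg)^3;
$$

\noindent(c) the real Dixmier-Douady class of $(L,Y)$ is represented by
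$$
-\frac{1}{24\pi^2}\tr(g^{-1}dg)^3 .
$$
\end{theorem}

The trace in \eqref{eq:f} is $\beta$. Since $\ell_z$ is connected and unbounded, $C$ has winding number zero about all its points, so by Cauchy's theorem $f$ does not depend on the choice of $C$. One contour serves for all $(z,g)$ near a given point. Being compact, it avoids a thin sector about $\ell_z$, so the restriction of $\log_z$ to it does not change when $z$ moves slightly. Thus $f$ is locally the pullback of a smooth form on an open subset of $G$, and it may be differentiated under the integral sign.

We now prove (a). Both sides change sign when $z_1$ and $z_2$ are exchanged, and both vanish near $z_1=z_2$, so suppose that $z_1>z_2$. The complement of the two rays consists of the sector $V$ and a second open sector containing $1$. The function $\log_{z_2}-\log_{z_1}$ equals $-2\pi i$ on $V$ and $0$ on the second sector. For both $z_1$ and $z_2$ take $C=C'+C''$, where $C'$ is as in \eqref{eq:P}, and $C''$ lies in the second sector and surrounds the part of the spectrum there. Then
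$$
\delta(f)=f(z_2,g)-f(z_1,g)
=\frac{-2\pi i}{8\pi^2}\oint_{C'}\beta\,d\xi
=\frac{1}{4\pi i}\oint_{C'}\beta\,d\xi ,
$$
which is $F_{\det(\nabla)}$ by Proposition~\ref{prop:curvature}.

Part (b) is proved in Appendix~\ref{app:B}, and (c) follows from it on dividing by $2\pi i$. The corresponding statements for $SU(n)$ and for the diagonal torus follow by restriction.

\section{The groups $U_p(H)$ for $2<p\leq3$}
\label{sec:three}

This section is not needed for Theorem~\ref{thm:main}. Let $H$ be infinite dimensional, so that $1\in\spec(g)$ and all our contours avoid $1$. Propositions~\ref{prop:gerbe} and~\ref{prop:connection} did not use the bound on $p$, and the basic three-form is defined for $p\leq3$. The trace in \eqref{eq:f}, however, need not exist when $p>2$. We replace it by
\begin{equation}
\label{eq:reg}
\beta=-\tr(\sigma-\sigma_0),\qquad \sigma_0=(\xi-1)^{-3}dg\,dg .
\end{equation}
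For $p\leq 2$ this agrees with \eqref{eq:beta}, since $\tr(dg\,dg)=0$ by \eqref{eq:cyclic}.

\begin{theorem}
With \eqref{eq:reg} in place of the trace in \eqref{eq:f}, Theorem~\ref{thm:main} holds for $U_p(H)$ whenever $1\leq p\leq3$.
\end{theorem}

\begin{proof}
Substituting $R=(\xi-1)^{-1}\left(1+R(g-1)\right)$ in $\sigma$ shows that $\sigma-\sigma_0$ is a sum of products each having at least three factors in $\cL_3$. By H\"older's inequality \cite{Sim} such products are smooth with values in $\cL_1$, and \eqref{eq:cyclic} applies to them.

We have $\oint_{C'}\sigma_0\,d\xi=0$. Hence the form $S$ of Appendix~\ref{app:A} still has trace class values and satisfies \eqref{eq:trS}, and the rest of that appendix is unchanged. We also have $d\sigma_0=0$. Hence $d\beta=-\tr(d\sigma)$ still holds, and Appendix~\ref{app:B} is unchanged. The arguments of Section~\ref{sec:curving} now apply as they stand.
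\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:curvature}}
\label{app:A}

Consider the two-form $S=\frac{1}{2\pi i}\oint_{C'}\sigma\,d\xi$. It has trace class values, and
\begin{equation}
\label{eq:trS}
\tr(S)=-\frac{1}{2\pi i}\oint_{C'}\beta\,d\xi .
\end{equation}
Let $A$ and $B$ be tangent vectors to $G$ at $g$, regarded as operators on $H$. On $H\oplus H\oplus H$ we have, for $\xi\notin\spec(g)$,
$$
T=\begin{pmatrix} g&A&0\\ 0&g&B\\ 0&0&g\end{pmatrix},
\qquad
(\xi-T)^{-1}=\begin{pmatrix} R&RAR&RARBR\\ 0&R&RBR\\ 0&0&R\end{pmatrix}.
$$
In particular $\spec(T)\subset\spec(g)$, so $C'$ defines a Riesz projection of $T$. By \eqref{eq:P} and \eqref{eq:rules} this projection is
$$
\begin{pmatrix} P&dP(A)&S_{A,B}\\ 0&P&dP(B)\\ 0&0&P\end{pmatrix},
\qquad
S_{A,B}=\frac{1}{2\pi i}\oint_{C'}RARBR\,d\xi .
$$
It equals its own square, and comparing top right entries gives
$$
S_{A,B}=PS_{A,B}+dP(A)\,dP(B)+S_{A,B}P .
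$$
As $S(A,B)=S_{A,B}-S_{B,A}$, antisymmetrising in $A$ and $B$ yields
$$
S-PS-SP=dP\,dP .
$$

Multiply by $1-2P$ and take the trace. On the left, cyclicity gives $\tr((1-2P)^2S)=\tr(S)$. On the right, $dP=P\,dP+dP\,P$ has values of finite rank and $\tr(dP\,dP)=0$ by \eqref{eq:cyclic}. Therefore
$$
\tr(S)=-2\tr(P\,dP\,dP)=-2F_{\det(\nabla)} .
$$
Together with \eqref{eq:trS} this proves the proposition. \qed

\section{Proof of Theorem~\ref{thm:main} part {\rm (b)}}
\label{app:B}

Put $\gamma(\xi)=\tr\left((R\,dg)^3\right)$. Since $dR=R\,dg\,R$, the three terms of $d\sigma$ are equal up to their signs $+,-,+$, and so $d\sigma=(R\,dg)^3R$. Since $\partial_\xi R=-R^2$, cyclicity gives $\partial_\xi\gamma=-3\tr\left((R\,dg)^3R\right)$. Hence
$$
d\beta=-\tr(d\sigma)=\tfrac13\,\partial_\xi\gamma .
$$
The logarithm $\log_z$ is single valued near the closed contour $C$, so we may integrate by parts:
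$$
df=\frac{1}{24\pi^2}\oint_C\log_z\xi\;\partial_\xi\gamma\,d\xi
=-\frac{1}{24\pi^2}\oint_C\frac{\gamma(\xi)}{\xi}\,d\xi .
$$

Evaluated on three tangent vectors, $\gamma(\xi)/\xi$ is a holomorphic function on the complement of $\spec(g)\cup\{0\}$ and is $O(|\xi|^{-4})$ at infinity. The sum of $C$ and a small anticlockwise circle about $0$ winds once about every point of $\spec(g)\cup\{0\}$. The integral over this sum therefore equals the integral over an arbitrarily large circle, and so it is zero. Thus the integral over $C$ is $-2\pi i\,\gamma(0)$. At $\xi=0$ we have $R=-g^{-1}$, and we conclude that
$$
df=\frac{i}{12\pi}\,\gamma(0)=-\frac{i}{12\pi}\tr(g^{-1}dg)^3 .
$$
This proves (b), and with it Theorem~\ref{thm:main}. \qed

\end{document}
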